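\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\T}{\Theta}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{On Mumford's Characterization of the Hyperelliptic Locus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hyperelliptic curves; theta constants; theta divisors; Jacobi inversion}
\subjclass[2020]{14H42; 14H40; 14K25; 14K12}

\begin{document}

\begin{abstract}
A theorem of Mumford recognizes hyperelliptic Jacobians by which of their theta
constants vanish. It has been proved by means of Neumann's dynamical system, of
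cross ratios, and of multisecants of the Kummer variety. In this note we give a
short proof that needs only basic facts on theta divisors and Jacobians. The
curve is a component of an intersection of $g-1$ translates of the theta
divisor. One specialization of Frobenius' formula shows that it has degree $g$,
and Jacobi inversion is then verified by computing one differential. No
criterion for Jacobians is quoted. A brief supplement recovers Poor's version of
the theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $\HH_g$ be the \emph{Siegel upper half-space}, whose points are the
symmetric complex $g\times g$ matrices $\tau$ with $\operatorname{Im}\tau>0$.
Each $\tau$ gives a principally polarized abelian variety (ppav)
$X=\CC^g/(\ZZ^g+\tau\ZZ^g)$. We take $g\geq 2$, since for $g=1$ there is nothing
to prove. A \emph{characteristic} is an element $m=[\ep,\de]$ of
$\ZZ_2^g\times\ZZ_2^g$, always represented by vectors with entries $0$ and $1$.
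Its \emph{theta function} is
\[
\theta[m](z):=\sum_{n\in\ZZ^g}\exp\pi{\rm i}
\Big[\Big(n+\frac{\ep}{2}\Big)^t\tau\Big(n+\frac{\ep}{2}\Big)
+2\Big(n+\frac{\ep}{2}\Big)^t\Big(z+\frac{\de}{2}\Big)\Big],
\]
and its \emph{theta constant} is the number $\theta[m](0)$.

When $X$ is the Jacobian of a hyperelliptic curve, it is classically known which
theta constants vanish (cf.~\cite{Th}). Mumford
\cite[Chapter~IIIa, Theorem~9.1]{Mu} proved that this pattern of vanishing and
non-vanishing occurs for no other ppav, by relating the theta functions to
Neumann's dynamical system. Poor~\cite{Po}, working with cross ratios, showed
that the non-vanishing may be replaced by the irreducibility of $X$, and
sketched a second proof of Mumford's theorem. Fiorentino and Salvati
Manni~\cite{FSM} gave a third one. They check that $X$ is irreducible, derive
Grushevsky's cubic equations from Frobenius' theta formula, compute the rank of
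a matrix of second order theta functions, and then apply the characterization of
Jacobians by Gunning's multisecants (cf.~\cite{Gu2} and \cite[Theorem~3]{Gr}).
That characterization depends on the trisecant criterion of Gunning and Welters
\cite{Gu1,We}, and so does the related Castelnuovo--Schottky lemma of Pareschi
and Popa~\cite{PP}. The recent descriptions of hyperelliptic Jacobians by the
singular locus of the theta divisor \cite{HJ,MP} and by the Seshadri
constant~\cite{GS} start from other hypotheses and play no role here.

The purpose of this note is to prove Mumford's theorem directly, by exhibiting
the curve inside $X$. In Section~2 we obtain Frobenius' formula in a few lines.
In Section~3 we specialize it once, to an addition rule for intersections of
theta translates. Three cases of this rule produce a curve $C$ and determine its
intersection with certain translates of the theta divisor. In Section~4 we
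deduce that the sum map from the $g$-th symmetric product of $C$ to $X$ is
birational, which gives the theorem. The argument uses no secant criterion or
other characterization of Jacobians, no dynamical system and no result on moduli
spaces, and the irreducibility of $X$ does not have to be checked. We end with a
short deduction of Poor's theorem.

Several ingredients have a history. Evaluating Frobenius' formula at
half-periods, so that few terms survive, is a classical device
(cf.~\cite{Mu,Po}). The loci $Y_P^n$ of Section~3, and Castelnuovo's method of
covering all points of a finite set but one by theta translates, are found in
\cite[Section~3]{PP}. It is also observed there that isolated points like the
one in Corollary~\ref{cor:point} are typical of Abel--Jacobi curves. The last
step follows Riemann's solution of the inversion problem, and the map
$\sigma\circ\beta$ that appears in it is, up to sign and translation, the
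endomorphism used by Matsusaka~\cite{Ma}.

\section{Theta functions}

We fix $\tau$, write $X[2]$ for the group of $2$-torsion points of $X$, and let
$L$ be the line bundle of which $\theta[0]$ is a section. For $m=[\ep,\de]$ and
$m'=[\ep',\de']$ we put $e(m,m'):=(-1)^{\ep^t\de'+\de^t\ep'}$. The following
facts hold for every $\tau$ (cf.~\cite[Chapters~3 and~4]{BL} and~\cite{Ig}).

\begin{enumerate}
\item[(a)] One has
\[
\theta[m](z+\tau\ep'+\de')=
e(m,m')\exp\big({-\pi{\rm i}}\,\ep'^t\tau\ep'-2\pi{\rm i}\,\ep'^tz\big)\,\theta[m](z).
\]
The divisor of $\theta[m]$ on $X$ is symmetric, and its translate by the point
$(\tau\ep'+\de')/2$ is the divisor of $\theta[m+m']$.
\item[(b)] The functions $\theta[m](2z)$ form a basis of $H^0(X,L^{\otimes4})$
and have no common zero.
\item[(c)] The divisor $\T$ of any $\theta[m]$ is ample and reduced, has
$\T^g=g!$, and is the only member of its linear system. No non-zero translation
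preserves it, and no non-zero vector of $\CC^g$ is tangent to it at all of its
points.
\end{enumerate}

We index the characteristics as in~\cite{FSM}. Let $e_1,\dots,e_g$ be the
standard basis of $\ZZ_2^g$, and put $e_{g+1}=s_0=0$ and $s_k=e_1+\dots+e_k$.
Set
\begin{gather*}
B:=\{1,\dots,2g+1,\infty\},\qquad U:=\{g+1,\dots,2g+1\},\qquad m_\infty:=0,\\
m_k:=[s_k,e_k]\quad(1\leq k\leq g),\qquad
m_{g+k}:=[s_{k-1},e_k]\quad(1\leq k\leq g+1).
\end{gather*}
For $S\subset B$ let $m_S:=\sum_{j\in S}m_j$, and let $\circ$ denote the
symmetric difference of sets. By inspection $m_B=0$, and $e(m_i,m_j)=-1$ for
distinct $i,j\neq\infty$. So if $T\subset B\setminus\{\infty\}$ has even
cardinality and $j\in B$, then
\begin{equation}\label{eq:pairing}
e(m_T,m_j)=-1\iff j\in T.
\end{equation}
In particular these $2^{2g}$ sets $T$ give each characteristic exactly once.
Mumford's conditions on $\tau$ are that, for all $T\subset B$ of even
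cardinality,
\begin{align}
\theta[m_T](0)=0&\qquad\text{if}\quad\#(T\circ U)\neq g+1,\label{eq:van}\\
\theta[m_T](0)\neq0&\qquad\text{if}\quad\#(T\circ U)=g+1.\label{eq:nonvan}
\end{align}

It is convenient to read them on a single divisor. From now on
$\vt:=\theta[m_U]$, and $\T$ is the divisor of $\vt$. For $m_j=[\ep_j,\de_j]$
let $\alpha_j:=(\tau\ep_j+\de_j)/2\in\CC^g$, and let $a_j\in X[2]$ be its image.
We set
\[
\vt_j(z):=\vt(z+\alpha_j),\qquad \T_j:=\T+a_j,\qquad
a_S:=\sum_{j\in S}a_j,\qquad \T_S:=\T+a_S,
\]
so that $\vt_j$ is an equation of $\T_j$. The points $a_j$ are distinct and
generate $X[2]$. Since $a_\infty=a_B=0$, every point of $X[2]$ equals $a_I$ for
some $I$ with $\#I\leq g$ and $\#I\equiv g \pmod 2$. By~(a), $a_S$ lies on $\T$
exactly when $\theta[m_{S\circ U}](0)=0$. Thus \eqref{eq:van} and
\eqref{eq:nonvan} say that, for $\#S\equiv g+1\pmod 2$, the point $a_S$ lies on
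$\T$ if and only if $\#S\neq g+1$. Taking $S=I\circ\{j\}$ we get, for $\#I=g$,
\begin{equation}\label{eq:inc}
a_j\in\T_I\iff a_I\in\T_j\iff j\in I.
\end{equation}

The vanishing conditions also yield Frobenius' formula (cf.~\cite{Fr},
\cite[Chapter~IIIa, Theorem~7.1]{Mu} and~\cite{Po}). It is usually derived from
Riemann's theta formula by a count of signs; the count can be applied just as
well to the basis in~(b).

\begin{Proposition}\label{pr:frob}
Assume \eqref{eq:van}. There are non-zero constants $\lambda_j$ such that
\begin{equation}\label{eq:frob}
\sum_{j\in B}\lambda_j\,\vt_j(z_1)\vt_j(z_2)\vt_j(z_3)\vt_j(z_4)=0
\end{equation}
for all $z_1,\dots,z_4\in\CC^g$ with $z_1+z_2+z_3+z_4=0$.
\end{Proposition}

\begin{proof}
Let $\lambda_j:=\pm\exp(\pi{\rm i}\,\ep_j^t\tau\ep_j)$, with the plus sign
exactly for $j\in U$. Let $T\subset B\setminus\{\infty\}$ have even cardinality.
By (a) and \eqref{eq:pairing}, $\lambda_j\theta[m_T](2\alpha_j)$ equals
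$\theta[m_T](0)$ if $j\in T\circ U$, and $-\theta[m_T](0)$ otherwise. Hence
\[
\sum_{j\in B}\lambda_j\theta[m_T](2\alpha_j)
=2\big(\#(T\circ U)-g-1\big)\,\theta[m_T](0)=0.
\]
By (b), $\sum_j\lambda_jF(\alpha_j)=0$ for every $F\in H^0(X,L^{\otimes4})$.
By~(a), the function $F(u)=\prod_{i=1}^4\vt(z_i+u)$ belongs to this space when
the $z_i$ add up to zero.
\end{proof}

\section{Translates of the theta divisor}

In this section $\tau$ satisfies both \eqref{eq:van} and \eqref{eq:nonvan}. For
$P\subset B$ and $n\in B\setminus P$ we consider
\[
Y_P^n:=\Big(\bigcap_{j\in P}\T_j\Big)\setminus\T_n,
\]
the subscheme of $X\setminus\T_n$ defined by the equations $\vt_j=0$, $j\in P$.
Frobenius' formula enters the proof of Mumford's theorem only through the
following addition rule.

\begin{Proposition}\label{pr:add}
Let $P$, $Q$, $\{n\}$ be disjoint subsets of $B$ with $\#P+\#Q=g+1$. For every
point $w\in Y_Q^n$ there is an inclusion of schemes
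\[
Y_P^n+w+a_P+a_Q\subset\T.
\]
\end{Proposition}

\begin{proof}
The set $R:=B\setminus(P\cup Q\cup\{n\})$ has $g$ elements. Lift $w$ and $a_R$
to vectors $w,r\in\CC^g$. For all $z$ we have
\[
\sum_{j\in B}\lambda_j\,\vt_j(z)\,\vt_j(w)\,\vt_j(r)\,\vt_j(-z-w-r)=0.
\]
The terms with $j\in Q$ are zero by the choice of $w$, those with $j\in R$ are
zero by \eqref{eq:inc}, and those with $j\in P$ lie in the ideal of $Y_P^n$. In
the remaining term, $j=n$, the factors $\vt_n(z)$, $\vt_n(w)$, $\vt_n(r)$ are
invertible on $Y_P^n$. So $\vt_n(-z-w-r)$ lies in the ideal of $Y_P^n$. This is
the assertion, because $\T$ is symmetric and $a_R+a_n=a_P+a_Q$.
\end{proof}

We apply the rule with $\#Q=0$, $1$ and $2$ in turn. Put
$Z:=\bigcap_{j\in B}\T_j$.

\begin{Corollary}\label{cor:all}
A point lying on $g+1$ of the divisors $\T_j$ belongs to $Z$.
\end{Corollary}

\begin{proof}
Otherwise some $Y_P^n$ with $\#P=g+1$ is not empty. Taking $Q=\varnothing$, we
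find that $\T$ contains a translate of the dense open set $X\setminus\T_n$,
which is absurd.
\end{proof}

\begin{Corollary}\label{cor:point}
If $\#I=g$ and $n\notin I$, then $Y_I^n$ is the reduced point $a_I$. In
particular the $g$ divisors $\T_i$, $i\in I$, are smooth and meet transversally
at~$a_I$.
\end{Corollary}

\begin{proof}
We first check that $Z$ contains no prime divisor $D$. If it did, $D$ and its
translate $t_{a_j}^*D$ would be components of $\T$ for each $j$. They cannot be
distinct: by the theorem of the square their sum is linearly equivalent to
$t_x^*D+t_{a_j-x}^*D$ for all $x\in X$, so $\T$ would move in its linear system.
Hence $D$ is invariant under all the $a_j$, and so under $X[2]$. Then every
$\theta[m]$ vanishes on $D$, contrary to~(b).

It follows that the points $y\in\T$ with $y+a_n\notin Z$ are dense in $\T$. For
such a $y$, Corollary~\ref{cor:all} gives an index $k$, among the $g+1$ indices
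outside $I\cup\{n\}$, with $y+a_n\notin\T_k$. Then $w:=y+a_k$ lies in
$Y_{\{k\}}^n$, and Proposition~\ref{pr:add} gives
\[
Y_I^n+a_I+y\subset\T.
\]
Let $y$ vary. If $z$ is a point of $Y_I^n$, translation by $z+a_I$ preserves
$\T$, so $z=a_I$ by~(c). Conversely $a_I\in Y_I^n$ by \eqref{eq:inc}. A vector
tangent to $Y_I^n$ at $a_I$ is tangent to $\T$ at every $y$, so it is zero, again
by~(c).
\end{proof}

The third case provides the curve.

\begin{Corollary}\label{cor:curve}
There is a closed irreducible curve $C\subset X$ through the origin such that
$C\subset\T_H$ for all $H\subset B$ with $\#H=g-2$.
\end{Corollary}

\begin{proof}
Fix $P\subset B\setminus\{\infty\}$ with $\#P=g-1$. By \eqref{eq:inc}, the point
$a_P=a_{P\cup\{\infty\}}$ lies on $\T_j$ exactly for $j\in P\cup\{\infty\}$.
Every component of an intersection of $g-1$ divisors in $X$ has positive
dimension, so there is a closed irreducible curve $C$ through the origin with
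\[
C+a_P\subset\bigcap_{j\in P}\T_j.
\]
Given $H$, at least four indices lie outside $P\cup H\cup\{\infty\}$. Choose
three of them, $k$, $l$, $n$, and put $Q:=\{k,l\}$. Then $w:=a_{H\cup Q}$ lies in
$Y_Q^n$ by \eqref{eq:inc}, and $p+a_P$ lies in $Y_P^n$ for all $p\in C$ near the
origin. Proposition~\ref{pr:add} gives $p+a_H\in\T$ for these $p$, and hence for
all $p\in C$.
\end{proof}

We fix such a curve $C$, with its reduced structure, and compute its degree.

\begin{Proposition}\label{pr:degree}
The curve $C$ passes through all the points $a_j$ and is smooth at them. If
$\#I=g$, then $C$ meets $\T_I$ exactly at the points $a_i$, $i\in I$, and
transversally. Thus $C\cdot\T=g$.
\end{Proposition}

\begin{proof}
Let $p\in C$ be different from all the $a_j$. We claim that $p$ lies on no
$\T_I$ with $\#I=g$. By (b) there is a set $I$ with $\#I\leq g$,
$\#I\equiv g\pmod2$ and $p\notin\T_I$; take one of maximal size. If
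$\#I\leq g-2$, pick $n\notin I$. The point $p+a_I+a_n$ is not on $\T_n$, but by
maximality it is on $\T_j$ for every $j\notin I\cup\{n\}$. There are at least
$g+3$ such $j$, contrary to Corollary~\ref{cor:all}. So $\#I=g$.

Now let $I'$ be obtained from $I$ by replacing some $n\in I$ with some
$k\notin I$. The point $z:=p+a_{I\setminus\{n\}}$ is not on $\T_n$, and by
Corollary~\ref{cor:curve} it is on $\T_j$ for all $j\in I\setminus\{n\}$. If $p$
were on $\T_{I'}$, then $z$ would also be on $\T_k$, that is, $z\in Y_{I'}^n$.
Corollary~\ref{cor:point} would give $z=a_{I'}$, so $p=a_k$, which is excluded.
Hence $p\notin\T_{I'}$. Any set of $g$ indices is reached from $I$ by such
replacements, and the claim follows. By \eqref{eq:inc}, for every $I$ with
$\#I=g$ the set $C\cap\T_I$ therefore consists of those $a_i$, $i\in I$, that lie
on~$C$.

Let $a_i$ be one of these points. The curve $C+a_{I\setminus\{i\}}$ passes
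through $a_I$, and Corollary~\ref{cor:curve} gives
\begin{equation}\label{eq:axis}
C+a_{I\setminus\{i\}}\subset\bigcap_{j\in I\setminus\{i\}}\T_j.
\end{equation}
By Corollary~\ref{cor:point}, near $a_I$ the right-hand side is a smooth curve
transversal to~$\T_i$. Translating back, $C$ is smooth at $a_i$ and transversal
to $\T_I$ there. Consequently
\[
C\cdot\T=\#\{i\in I : a_i\in C\}\qquad\text{whenever}\quad\#I=g.
\]
We know that $a_\infty\in C$. If some $a_k$ were not on $C$, we could take $I$
containing $\infty$ but not $k$, and replacing $\infty$ with $k$ would change
this number. So all the $a_j$ lie on $C$.
\end{proof}

\section{Characterization of the hyperelliptic locus}

Besides Abel's theorem, we need three classical facts (cf.~\cite[Chapters~1, 4
and~11]{BL}). A rational map between abelian varieties is a homomorphism
followed by a translation. The Albanese variety of a smooth projective variety
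is a birational invariant, and for a symmetric product of a smooth curve it is
the Jacobian of the curve. Finally, by Riemann's theorem, the canonical
polarization of the Jacobian of a curve of genus $g$ is given by the divisor
$W_{g-1}$ of sums of $g-1$ points of the curve. We can now prove Mumford's
theorem.

\begin{Theorem}\label{th:main}
If $\tau\in\HH_g$ satisfies \eqref{eq:van} and \eqref{eq:nonvan}, then $(X,\T)$
is the polarized Jacobian of a smooth hyperelliptic curve of genus $g$.
\end{Theorem}

\begin{proof}
Let $\widetilde C$ be the normalization of the curve $C$ of Section~3, and let
$\sigma\colon\widetilde C^{(g)}\to X$ be the sum map on its $g$-th symmetric
product. Since $C\cdot\T=g$, pulling back the divisor $\T+z$ to $\widetilde C$
defines a rational map $\beta\colon X\dashrightarrow\widetilde C^{(g)}$. We show
that $\sigma\circ\beta$ is the identity.

Fix $I$ with $\#I=g$. By Proposition~\ref{pr:degree}, for $z$ near $a_I$ the
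divisor $\beta(z)$ consists of $g$ points $p_i(z)\in C$, $i\in I$, which depend
holomorphically on $z$ and satisfy
\[
p_i(a_I)=a_i,\qquad z-p_i(z)\in\T.
\]
In particular $\sigma\circ\beta$ fixes $a_I$. Let $\omega_i$ be a linear form on
$\CC^g$ whose kernel is the tangent space of $\T_i$ at $a_I$, that is, of $\T$ at
$a_I-a_i$. By Corollary~\ref{cor:point} the forms $\omega_i$, $i\in I$, are
linearly independent. Given $v\in\CC^g$, let $v_i$ be the derivative of $p_i$ at
$a_I$ in the direction $v$. Differentiating the condition $z-p_i(z)\in\T$ gives
$\omega_i(v)=\omega_i(v_i)$. Since $v_i$ is tangent to $C$ at $a_i$, the
inclusion \eqref{eq:axis} gives $\omega_j(v_i)=0$ for $j\neq i$. So each
$\omega_j$ takes the same value on $v$ and on $\sum_iv_i$, whence
$\sum_iv_i=v$. Thus $\sigma\circ\beta$ has a fixed point at which its
differential is the identity. Being a homomorphism followed by a translation, it
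is the identity.

As $\widetilde C^{(g)}$ is irreducible of dimension $g$, the map $\sigma$ is
birational with inverse~$\beta$. It therefore induces an isomorphism of Albanese
varieties $J(\widetilde C)\to X$, under which $\widetilde C\to X$ becomes the
Abel--Jacobi embedding with base point $a_\infty$. So $C$ is smooth of genus $g$,
and $X=J(C)$.

Next we compare the polarizations. For general $p_1,\dots,p_g\in C$, the
equality $\beta\circ\sigma=\mathrm{id}$ gives $p_g\in\T+p_1+\dots+p_g$, that is,
$p_1+\dots+p_{g-1}\in\T$. Hence the divisor $E:=\T-W_{g-1}$ is effective. Both
$\T$ and $W_{g-1}$ are ample with top self-intersection $g!$, so
\[
0=\T^g-W_{g-1}^g=\sum_{r=0}^{g-1}E\cdot\T^r\cdot W_{g-1}^{g-1-r}
\]
forces $E=0$.

Finally, $a_1$ and $a_\infty$ are distinct points of $C$ with
$2a_1=2a_\infty$ in $J(C)$. Abel's theorem then gives a map of degree two from
$C$ to the projective line.
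\end{proof}

\begin{Remark}
The Matsusaka--Ran criterion (cf.~\cite{Ma,Ra} and \cite[11.8.1]{BL}) states
that an irreducible curve of degree $g$ which generates a ppav of dimension $g$
is smooth and has that ppav as its Jacobian. If one is willing to quote it, only
the last paragraph of the proof is needed. Indeed $C\cdot\T=g$, and the abelian
subvariety generated by $C$ contains $X[2]$, so it is $X$.
\end{Remark}

Recall that a ppav is \emph{irreducible}, i.e., not a product of ppavs of
smaller dimension, exactly when its theta divisor is irreducible. Two more
specializations of Frobenius' formula give Poor's version of the theorem
\cite[Theorem~2.6.1]{Po}, whose original proof also rests on that formula.

\begin{Corollary}
If $X$ is irreducible and $\tau$ satisfies \eqref{eq:van}, then $\tau$ satisfies
\eqref{eq:nonvan} as well, and so $(X,\T)$ is a hyperelliptic Jacobian.
\end{Corollary}

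\begin{proof}
Let $N$ be the family of sets $S\subset B$ with $\#S=g+1$ and $a_S\notin\T$. It
is closed under complements, and it is not empty by (b) and \eqref{eq:van}. We
must show that it contains all sets of $g+1$ indices. Note that \eqref{eq:van}
alone gives $a_I\in\T_j$ for $\#I=g$ and $j\in I$.

(i) \emph{If $S\in N$ and $k\in S$, then $S\circ\{k,l\}\in N$ for some
$l\notin S$.} Evaluate \eqref{eq:frob} at $(x,-x,x,-x)$, where $x$ lifts
$a_{S\setminus\{k\}}$. The term $j=k$ is non-zero and the other terms with
$j\in S$ vanish. So some term $j=l\notin S$ is non-zero, as required.

(ii) \emph{Let $H,F\subset B$ be disjoint, with $\#H=g-1$ and $\#F=4$. If $N$
contains $H\cup A$ and $H\cup(F\setminus A)$ for one pair $A\subset F$, then it
does so for every pair $A\subset F$.} Fix $n\in F$ and put
$K:=F\setminus\{n\}$. Let $z_1$ and $z_2$ lift $a_{H\cup\{n\}}$ and
$a_{B\setminus(H\cup K)}=a_{H\cup K}$. Then \eqref{eq:frob} reduces to
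\[
\sum_{j\in K}c_j\,\vt_j(w)\,\vt_j(-w-z_1-z_2)=0\qquad\text{for all }w\in\CC^g,
\]
where $c_j=\lambda_j\vt_j(z_1)\vt_j(z_2)$ is non-zero exactly when $N$ contains
both $H\cup\{n,j\}$ and $H\cup(K\setminus\{j\})$. The zero divisor of the
function multiplying $c_j$ has the irreducible components $\T_j$ and
$\T_j+a_F$. For distinct $j,j'\in K$ we have $a_j\neq a_{j'}$, and also
$a_j\neq a_{j'}+a_F$, because the other two indices of $F$ give distinct points.
So no two of the three functions are proportional, and if one $c_j$ is non-zero,
all three are.

Now take any $S\in N$, $k\in S$ and $l\notin S$. Applying (i) to $S$ and to its
complement, we find $l'\notin S$ and $k'\in S$ such that $S\circ\{k,l'\}$ and
$S\circ\{k',l\}$ are in~$N$. If $l'=l$ or $k'=k$, this says that
$S\circ\{k,l\}\in N$. Otherwise the same conclusion follows from (ii), with
$H=S\setminus\{k,k'\}$ and $F=\{k,k',l,l'\}$. So $N$ is stable under replacing
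one index by another, and hence contains all sets of $g+1$ indices.
\end{proof}

\end{document}
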